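\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage{hyperref}
\usepackage[alphabetic,lite]{amsrefs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\TT}{{\mathrm T}}
\newcommand{\et}{{\mathrm{et}}}
\DeclareMathOperator{\Br}{Br}
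\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}

\title[Vanishing of Brauer classes under reduction]
{Vanishing of Brauer classes on reductions of K3 surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a K3 surface over a number field whose transcendental cohomology has
odd dimension over a totally real field of Hodge endomorphisms. Frei, Hassett
and V\'arilly-Alvarado proved that every Brauer class on such a surface reduces
to zero at a positive proportion of places. We give a short proof of their
theorem. After taking $\ell$-adic logarithms, the main step is a formula for a
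vector in the kernel of a skew-symmetric matrix of odd size.
\end{abstract}

\maketitle

\section{Introduction}

A Brauer class $\alpha$ on a smooth projective surface $X$ over a number field
$k$ spreads out together with $X$. It therefore has a reduction
$\alpha_\pp\in\Br(X_\pp)$ at almost every finite place $\pp$. How often is this
reduction zero? That is, how large is
\[
\calS(X,\alpha):=\{\pp : \alpha_\pp=0 \text{ in } \Br(X_\pp)\}\,?
\]
Changing the model alters this set at only finitely many places.

Frei, Hassett and V\'arilly-Alvarado \cite{FHVA} were led to the question by
geometry. The vanishing of a Brauer class on a K3 surface can force a cubic
fourfold to be rational, or a moduli space of sheaves to be fine.

\subsection{K3 surfaces}
Take $X$ to be a K3 surface, and fix an embedding $\kbar\subset\C$. We write
$\TT(X)$ for the transcendental lattice of $X_\C$, and $E$ for the algebra of
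Hodge endomorphisms of $\TT(X)_\Q$. Zarhin showed that $E$ is a number field,
either totally real or CM \cite[Theorem~1.5.1]{Zarhin}. Our purpose is to give
a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{FHVA}}]
\label{thm:main}
Suppose that the K3 surface $X/k$ has $E$ totally real and
$\dim_E\TT(X)_\Q$ odd. Then, for every $\alpha\in\Br(X)$, some set of places of
$k$ of positive natural density is contained in $\calS(X,\alpha)$.
\end{theorem}

\begin{remark}
The hypotheses hold whenever the geometric Picard rank is odd, because then
$[E:\Q]\cdot\dim_E\TT(X)_\Q$ is odd. For the consequences for cubic fourfolds
and derived equivalences, see \cite[\S\S5--6]{FHVA}.
\end{remark}

The same hypotheses appear in work of Charles \cite[Theorem~1]{Charles}, where
they force the geometric Picard rank to rise under reduction. The reason is
that a rotation of an odd-dimensional space has an axis. Charles also
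prescribes the fixed space of Frobenius $\ell$-adically, using Chebotarev's
theorem, in order to control discriminants of N\'eron--Severi lattices
\cite[\S4]{Charles}. Huang \cite{Huang} has recently computed the density of
each possible jump in rank.

Maulik and Tayou \cite{MT} prove that $\calS(X,\alpha)$ is infinite with no
hypothesis on $E$, under restrictions on the rank of $\TT(X)$ and the order of
$\alpha$. Their method, Arakelov intersection theory on Shimura varieties, does
not yield positive density. The only earlier proof of Theorem~\ref{thm:main}
that we know is the original one.

\subsection{Outline of the paper}
The overall plan is that of \cite{FHVA}. Represent $\alpha$ by a cohomology
class modulo $m$, and find an open set of Galois elements each of which fixes
an $m$-adic lift of that class. Chebotarev's theorem puts Frobenius elements
in this set, and the Tate conjecture makes the lifts algebraic.

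The work lies in finding the open set, and this is what we simplify. In
\cite[\S\S3--4]{FHVA} one selects, in an integral Mumford--Tate group scheme,
the elements with smallest fixed space and no unwanted roots of unity as
eigenvalues. One then produces such elements in a deep congruence subgroup,
positions their fixed spaces, and compares eigenspaces at finite and infinite
level. We work in the Lie algebra instead. There the lift is given by an
explicit formula that is \emph{invariant under scaling}. So the suitable
elements form an open cone, and a nonempty cone meets every neighborhood of
zero, however small the Galois image may be.

Two further simplifications result. A count of coprime indices replaces the
ad\`elic open image theorem of Cadoret and Moonen \cite{CM}, and algebraic
Brauer classes need no separate argument.

In \S\ref{s:ingredients} we state the three theorems on K3 surfaces that we
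quote. All three predate \cite{FHVA} and are also used there. The open set is
constructed in \S\ref{s:prelims}, and Theorem~\ref{thm:main} is deduced in
\S\ref{s:proof}. No result of \cite{FHVA} or \cite{Charles} is used.

\subsection*{Notation}
A bar over a variety denotes base change to an algebraic closure, and
$G_k:=\Gal(\kbar/k)$. We put $H:=\HH^2(X(\C),\Z(1))$, and regard $\NS(X_\C)$
and $\TT(X)$ as sublattices of $H$, so that
$H_\Q=\NS(X_\C)_\Q\oplus\TT(X)_\Q$. The cohomology of $X(\C)$ is torsion-free,
so the comparison theorem gives
\[
H/mH=\HH^2_\et(\Xbar,\mu_m),\qquad
H_\ell:=H\otimes\Z_\ell=\HH^2_\et(\Xbar,\Z_\ell(1)).
\]
The Galois action is written $\rho_\ell\colon G_k\to\GL(H_\ell)$. The
hypotheses of Theorem~\ref{thm:main} are in force from now on.

\section{Ingredients for the proof}
\label{s:ingredients}

\subsection{The Mumford--Tate group}
As $E$ is totally real, the cup product on $\TT(X)_\Q$ is the trace of a
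nondegenerate symmetric $E$-bilinear form $\Phi$ with values in $E$
\cite[\S2.1]{Zarhin}. The Hodge structure $H_\Q$ has weight zero, so its
Mumford--Tate group $\MT(H_\Q)$ equals its Hodge group, which Zarhin computed.

\begin{theorem}[{\cite[Theorem~2.2.1]{Zarhin}}]
\label{thm:zarhin}
The group $\MT(H_\Q)$ is $\Res_{E/\Q}\SO(\TT(X)_\Q,\Phi)$, acting trivially on
$\NS(X_\C)_\Q$.
\end{theorem}

Its Lie algebra is thus
\[
\frakg=\{A\in\End_E(\TT(X)_\Q) : \Phi(Ax,y)=-\Phi(x,Ay)\text{ for all }x,y\},
\]
acting by zero on $\NS(X_\C)_\Q$. Set
$\frakg_\ell:=\frakg\otimes_\Q\Q_\ell\subset\End(H\otimes\Q_\ell)$.

\subsection{The $\ell$-adic image and its logarithm}
The next statement combines the Mumford--Tate conjecture for K3 surfaces, due
to Tankeev \cites{TankeevI,TankeevII} and to Andr\'e \cite{Andre}, with
Bogomolov's theorem that the Galois image is open in its Zariski closure
\cite{Bogomolov}; compare \cite[\S1]{CM}. It concerns one prime at a time.

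\begin{theorem}
\label{thm:lie}
For each prime $\ell$, the $\ell$-adic Lie group $\rho_\ell(G_k)$ has Lie
algebra $\Lie\MT(H_\Q)\otimes\Q_\ell=\frakg_\ell$.
\end{theorem}

We use it through the logarithm \cite[Ch.~III, \S\S7--8]{Bourbaki}. The usual
power series define mutually inverse homeomorphisms $\log$ and $\exp$ between
the pro-$\ell$ group $1+\ell^2\End(H_\ell)$ and $\ell^2\End(H_\ell)$. If $G$ is
a closed subgroup of $1+\ell^2\End(H_\ell)$, then $\log$ takes a neighborhood
of $1$ in $G$ onto a neighborhood of $0$ in $\Lie G$. It takes all of $G$ into
$\Lie G$, since $\log g=\ell^{-j}\log g^{\ell^j}$. Passing to an open subgroup
does not change the Lie algebra. Hence, for every open subgroup
$\Gamma\subset G_k$ acting trivially on $H/\ell^2H$,
\begin{equation}
\label{eq:log}
\log\rho_\ell(\Gamma)\text{ is a neighborhood of $0$ in }\frakg_\ell.
\end{equation}

\subsection{The Tate conjecture}
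\begin{theorem}
\label{thm:tate}
If $Y$ is a K3 surface over a finite field of characteristic $p\geq5$, and
$\ell\neq p$ is prime, then
$c_1\colon\Pic(Y)\otimes\Z_\ell\to\HH^2_\et(\Ybar,\Z_\ell(1))^{\Frob}$
is bijective.
\end{theorem}

With $\Q_\ell$-coefficients this is the Tate conjecture for $Y$; see
\cites{CharlesTate,MadapusiPera}. The integral form is equivalent to it by
\cite[Theorem~5.2]{Tate}.

\section{Preliminaries}
\label{s:prelims}

Fix a vector $v\in H$ and an integer $m\geq2$. We show that many Galois
elements fix a vector congruent to $v$ modulo $m$, starting with the
infinitesimal version.

\begin{lemma}
\label{lem:cone}
For each prime $\ell$ there is a nonempty open set $C_\ell\subset\frakg_\ell$,
stable under multiplication by $\Q_\ell^\times$, such that every $A\in C_\ell$
kills a vector in $v+mH_\ell$.
\end{lemma}

\begin{proof}
Write $v=u+t$ with $u\in\NS(X_\C)_\Q$ and $t\in\TT(X)_\Q$. Every element of
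$\frakg_\ell$ kills $u$, so if $t=0$ we take $C_\ell=\frakg_\ell$. Otherwise,
choose an $E$-basis $e_1,\dots,e_n$ of $\TT(X)_\Q$ with $e_n=t$.

Since $\Phi$ is symmetric and nondegenerate, the map
$A\mapsto M(A):=\bigl(\Phi(e_i,Ae_j)\bigr)_{i,j}$ identifies $\frakg_\ell$ with
the skew-symmetric $n\times n$ matrices over the ring $E\otimes\Q_\ell$.
Moreover, $A$ kills a vector of $\TT(X)\otimes\Q_\ell$ exactly when $M(A)$
kills its column of coordinates. Split off the last row and column:
\[
M(A)=\begin{pmatrix}B&c\\-c^{\top}&0\end{pmatrix}.
\]
Let $U\subset\frakg_\ell$ be the open set on which $B$ is invertible. For
$A\in U$ the matrix $B^{-1}$ is skew-symmetric, so $c^\top B^{-1}c=0$, and
therefore
\begin{equation}
\label{eq:kernel}
\begin{pmatrix}B&c\\-c^{\top}&0\end{pmatrix}
\begin{pmatrix}-B^{-1}c\\1\end{pmatrix}=0.
\end{equation}
Thus $A$ kills the vector
\[
w(A):=v-\sum_{i=1}^{n-1}(B^{-1}c)_i\,e_i\ \in\ H\otimes\Q_\ell.
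\]
Put $C_\ell:=\{A\in U : w(A)\in v+mH_\ell\}$. This set is open, because $w$ is
continuous and $v+mH_\ell$ is open in $H\otimes\Q_\ell$. It is stable under
$\Q_\ell^\times$, because scaling $A$ does not change $B^{-1}c$. Finally, $n-1$
is even, so there is an invertible skew-symmetric matrix $B$ of size $n-1$.
Taking this $B$ and $c=0$ gives $w(A)=v$, so $C_\ell$ is nonempty.
\end{proof}

\begin{proposition}
\label{prop:open}
There is a nonempty open set $\Omega\subset G_k$ such that every
$\sigma\in\Omega$ fixes a vector in $v+mH_\ell$ for each prime $\ell\mid m$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset G_k$ be the kernel of the action on $H/m^2H$. For
$\ell\mid m$, put
\[
\Omega_\ell:=\{\sigma\in\Gamma : \log\rho_\ell(\sigma)\in C_\ell\}.
\]
A vector killed by $A$ is fixed by $\exp A$, so each $\sigma\in\Omega_\ell$
fixes a vector in $v+mH_\ell$. If $A\in C_\ell$, then the elements $\ell^jA$
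stay in $C_\ell$ and tend to $0$. Hence $\Omega_\ell$ is nonempty, by
\eqref{eq:log}.

Now $\Omega_\ell$ is the preimage in $\Gamma$ of a nonempty open subset of the
pro-$\ell$ group $\rho_\ell(\Gamma)$. So it contains a coset of an open normal
subgroup $\Gamma_\ell\subset\Gamma$ whose index is a power of $\ell$. The map
\[
\Gamma\longrightarrow\prod_{\ell\mid m}\Gamma/\Gamma_\ell
\]
is surjective, since the order of its image is divisible by each of the
pairwise coprime numbers $[\Gamma:\Gamma_\ell]$. The cosets therefore have a
common element, and the open set $\Omega:=\bigcap_{\ell\mid m}\Omega_\ell$ is
nonempty.
\end{proof}

\begin{remark}
Both elementary devices above are classical. The column in \eqref{eq:kernel} is
proportional to the vector of signed principal sub-Pfaffians of $M(A)$; for
$n=3$ it is the axis of an infinitesimal rotation. The count of indices is the
Chinese remainder theorem for groups. That an independence argument could
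replace the ad\`elic theorem was already noted in \cite[\S2.4]{FHVA}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

For a scheme $Y$ on which $m$ is invertible, the Kummer sequence gives an exact
sequence
\begin{equation}
\label{eq:kummer}
\Pic(Y)\xrightarrow{\ c_1\ }\HH^2_\et(Y,\mu_m)\longrightarrow\Br(Y)[m]
\longrightarrow0,
\end{equation}
functorial in $Y$. We first record a standard consequence of the Tate
conjecture.

\begin{lemma}
\label{lem:finite}
Let $Y$ be a K3 surface over a finite field $\F$ in which $6m\neq0$, and let
$b\in\HH^2_\et(Y,\mu_m)$. Suppose that the image of $b$ in
$\HH^2_\et(\Ybar,\mu_m)$ lifts to a Frobenius-fixed element of
$\prod_{\ell\mid m}\HH^2_\et(\Ybar,\Z_\ell(1))$. Then $b$ maps to zero in
$\Br(Y)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tate}, the lift comes from an element of
$\prod_{\ell\mid m}\Pic(Y)\otimes\Z_\ell$. Choose $L\in\Pic(Y)$ congruent to
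this element modulo $m$. Then $b$ and $c_1(L)$ have the same image under
$\HH^2_\et(Y,\mu_m)\to\HH^2_\et(\Ybar,\mu_m)$. This map is injective by the
Hochschild--Serre spectral sequence, because $\HH^1_\et(\Ybar,\mu_m)=0$ for a
K3 surface and $\HH^2(\F,\mu_m)=0$ for a finite field. So $b=c_1(L)$, and
\eqref{eq:kummer} finishes the proof.
\end{proof}

Now let $\alpha\in\Br(X)$, and choose $m\geq2$ with $m\alpha=0$. Use
\eqref{eq:kummer} to lift $\alpha$ to a class $a\in\HH^2_\et(X,\mu_m)$, and let
$v\in H$ represent the image of $a$ in $\HH^2_\et(\Xbar,\mu_m)=H/mH$.

For a suitable multiple $N$ of $6m$, the surface $X$ extends to a smooth
projective family of K3 surfaces $\calX\to\Spec\calO_k[1/N]$, and $a$ extends
to a class in $\HH^2_\et(\calX,\mu_m)$. For $\pp\nmid N$, let $a_\pp$ be the
restriction of this class to the fiber $X_\pp$. Its image in $\Br(X_\pp)$ is
$\alpha_\pp$.

Apply Proposition~\ref{prop:open} to $v$ and $m$. The resulting set $\Omega$ is
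open and nonempty, so it contains the whole preimage of some
$\tau\in\Gal(K/k)$, for some finite Galois extension $K/k$. Let $\calS$ be the
set of finite places $\pp\nmid N$ that are unramified in $K$ and whose
Frobenius conjugacy class contains $\tau$. By Chebotarev's theorem, $\calS$ has
a natural density, which is at least $1/[K:k]$. It remains to show that
$\alpha_\pp=0$ for each $\pp\in\calS$.

Choose a place of $K$ over $\pp$ with Frobenius $\tau$, and extend it to a
place of $\kbar$, with valuation ring $R\subset\kbar$. Let $\sigma\in G_k$ be a
Frobenius element at this place. It restricts to $\tau$, so $\sigma\in\Omega$.
The ring $R$ is strictly henselian. By smooth and proper base change
\cite[Exp.~XII and XVI]{SGA4}, the restriction maps
\[
\HH^2_\et(\Xbar,\mu_{m^j})\longleftarrow
\HH^2_\et(\calX_R,\mu_{m^j})\longrightarrow
\HH^2_\et(\Xbar_\pp,\mu_{m^j})
\]
are isomorphisms for all $j\geq1$. They match the action of $\sigma$ on the
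left with that of Frobenius on the right. For $j=1$ they match $v\bmod m$ with
the image of $a_\pp$, since both come from the same class on $\calX$.

As $\sigma\in\Omega$, the class $v\bmod m$ lifts to a $\sigma$-fixed element of
$\prod_{\ell\mid m}H_\ell$. Passing to the limit over $j$, we see that $a_\pp$
satisfies the hypothesis of Lemma~\ref{lem:finite}. Hence $\alpha_\pp=0$ in
$\Br(X_\pp)$, and $\calS\subset\calS(X,\alpha)$. \qed

\end{document}
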